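\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Least gradient and inner perimeter]{The Dirichlet problem\\
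for functions of least gradient\\
in metric measure spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Korte, Lahti, Li and Shanmugalingam proved that, in a doubling metric measure
space with a $(1,1)$-Poincar\'e inequality, limits of $p$-harmonic functions as
$p\to1$ minimize the total variation plus a boundary penalty measured by the
inner perimeter of the domain. We give a short proof, based on one covering
estimate and the triangle inequality for a relaxed energy. It applies whenever
the boundary has finite codimension $1$ Hausdorff measure and BV functions have
traces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A function of least gradient with a prescribed trace need not exist, even in a
smooth Euclidean domain. The classical remedy, see~\cite{GMS}, is to let
competitors miss the boundary data and to charge them for the discrepancy. In
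Euclidean domains, limits of $p$-harmonic functions as $p\to1$ are of least
gradient by~\cite{Juu}, and they solve the penalized problem by~\cite{MRL}.

In metric measure spaces one has to decide which measure to use in the penalty.
Korte, Lahti, Li and Shanmugalingam~\cite{KLLS} introduced for this purpose the
\emph{inner perimeter} $P_+(\Om,\cdot)$. Their problem~(T) is to minimize
\begin{equation}\label{eq:J}
J(v):=\|Dv\|(\Om)+\int_{\partial\Om}|T_+v-f|\,dP_+(\Om,\cdot)
\end{equation}
over $v\in\BV(\Om)$, where $f$ is Lipschitz and $T_+v$ is the interior trace.
Their main result, \cite[Theorem~7.7]{KLLS}, says that under suitable hypotheses
on $\Om$, every $L^1$-limit as $p\to1$ of $p$-harmonic functions with boundary
data $f$ minimizes $J$.

The hard part is to produce the boundary term with constant exactly $1$, since
lower semicontinuity of the total variation in $X$ only yields the ordinary
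perimeter, which can be smaller than $P_+$. In~\cite{KLLS} the measure outside
$\Om$ is multiplied by a large constant, and the resulting perimeters are shown
to converge to $P_+$. That proof uses discrete convolutions, Minkowski contents,
the boxing inequality, the structure of the jump part of a BV function, and
continuity of the trace under strict convergence. Later, G\'orny and
Maz\'on~\cite{GM} studied problem~(T) with $L^1$ data by convex duality and a
Gauss--Green formula in Gigli's differential structure. They work in a class of
regular domains, for which they show that the two perimeters agree.

Here we prove the theorem of~\cite{KLLS} without any of these tools. To a
function $v$ that equals $f$ outside $\Om$ we attach a measure $E_v$, the least
cost of approximating $v$ by Lipschitz functions with the same values outside
$\Om$. Limits of $p$-harmonic functions minimize $E_v(X)$, so the task is to
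identify $E_v$ on $\partial\Om$. Now $v\mapsto E_v(A)$ is a seminorm, and
$E_{\chi_\Om}$ is the inner perimeter. Hence for every constant $c$,
\[
\bigl|E_v(A)-|c|\,P_+(\Om,A)\bigr|\le E_{v-c\chi_\Om}(A).
\]
If $|T_+v-f-c|<\eps$ on $A\subset\partial\Om$, a covering argument bounds the
right-hand side by $C\eps\cH(A)$, where $\cH$ is the codimension $1$ Hausdorff
measure. Summing over a partition of $\partial\Om$ into such sets gives
$E_v(X)=J(v)$. Thus one upper estimate, with a constant whose value is
irrelevant, gives both sharp inequalities.

Several ingredients are standard. Treating a relaxed energy as a measure is the
localization method of $\Gamma$-convergence, see~\cite{DM,BFM}. In metric spaces
it appears in~\cite{Mir}, in~\cite{HKLL}, where a different boundary penalty is
derived, and in~\cite[Appendix]{KLLS} for $P_+$. We glue approximations in the
manner of Meyers and Serrin~\cite{MS}. The covering estimate uses the usual
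cutoff function from the comparison of $1$-capacity with Hausdorff measure, and
it is a local, quantitative relative of the results on functions with zero trace
in~\cite[Section~6]{LS}. What this note adds is the identification of the
boundary term by the triangle inequality above.

Section~2 fixes the notation and lists the results that we quote; none of them
comes from~\cite{KLLS}. The measure $E_v$ is constructed in Section~3 and
computed in Section~4. Section~5 treats problem~(T): Theorem~\ref{thm:general}
is the general statement, and Theorem~\ref{thm:KLLS} is the theorem
of~\cite{KLLS} with one hypothesis removed. Section~6, which is not needed for
these theorems, recovers the two other convergence results of~\cite{KLLS}.

\section{Preliminaries}

Our setting is that of~\cite{KLLS}. The metric space $(X,d)$ is complete and has
more than one point, and $\mu$ is a Borel regular outer measure with
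$0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all open balls $B$. The space supports a
$(1,1)$-Poincar\'e inequality: there are $C_P,\lambda\ge1$ such that
\[
\fint_B\Bigl|w-\fint_Bw\,d\mu\Bigr|\,d\mu\le C_P\,r\fint_{\lambda B}g\,d\mu
\]
whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of
$w\in L^1_\loc(X)$. Such a space is proper and quasiconvex. For these facts, and
for upper gradients, the Newton--Sobolev spaces $N^{1,p}(X)$ and the capacity
$\capa_1$, see~\cite{BB}.

Throughout, $\Om$ is a nonempty bounded open set with
$\capa_1(X\setminus\Om)>0$. We write $\Lip_c(U)$ for the Lipschitz functions on
$X$ with compact support in $U$. The letter $f$ denotes an arbitrary function in
$\Lip_c(X)$, and $L$ is its Lipschitz constant.

The minimal $p$-weak upper gradient of $w$ is denoted by $g_{w,p}$, and
$g_w:=g_{w,1}$. We use the following rules for locally Lipschitz functions,
see~\cite[Chapters~1 and~2]{BB}. Almost everywhere,
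\[
g_w(x)\le g_{w,p}(x)\le\Lip w(x):=\limsup_{y\to x}\frac{|w(y)-w(x)|}{d(x,y)}.
\]
A Borel function $g\ge0$ is a $1$-weak upper gradient of $w$ if and only if
$|(w\circ\gamma)'|\le g\circ\gamma$ a.e.\ along $1$-almost every curve $\gamma$,
parametrized by arc length. The map $w\mapsto g_w$ is subadditive and absolutely
homogeneous, commutes with restriction to open sets, and does not increase under
truncation. Also $g_w=0$ a.e.\ on $\{w=0\}$. Finally, if $0\le\eta\le1$, then
\begin{equation}\label{eq:Leibniz}
g_{\eta f+(1-\eta)w}\le g_w+L\eta+|w-f|\,g_\eta,
\end{equation}
and the same inequality holds with $\Lip$ in place of $g$.

The total variation of $v$ in an open set $U$ is
\[
\|Dv\|(U):=\inf\liminf_{k\to\infty}\int_Ug_{v_k}\,d\mu,
\]
the infimum being over sequences $(v_k)\subset\Lip_\loc(U)$ with $v_k\to v$ in
$L^1_\loc(U)$. If it is finite, $\|Dv\|$ extends to a Radon measure on $U$
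\cite[Theorem~3.4]{Mir}; if also $v\in L^1(U)$, we write $v\in\BV(U)$. The set
$\Om$ has finite perimeter if $\chi_\Om\in\BV(X)$. Its measure theoretic
boundary $\partial^*\Om$ consists of the points where $\Om$ and $X\setminus\Om$
both have positive upper density. The Borel regular measure $\cH$ is given by
\[
\cH(A):=\lim_{\delta\to0}\,\inf\Bigl\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\,
A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Bigr\}.
\]

\begin{definition}
A function $v\in L^1(\Om)$ \emph{has a trace} if for $\cH$-a.e.\
$x\in\partial\Om$ there is a number $T_+v(x)$ such that
\[
\lim_{r\to0}\fint_{B(x,r)\cap\Om}|v-T_+v(x)|\,d\mu=0.
\]
\end{definition}

\begin{definition}
The \emph{inner perimeter} $P_+(\Om,U)$ of $\Om$ in an open set $U$ is the
infimum of $\liminf_k\int_Ug_{w_k}\,d\mu$ over sequences
$(w_k)\subset\Lip_\loc(U)$ that vanish on $U\setminus\Om$ and converge to
$\chi_\Om$ in $L^1(U)$. For any $A\subset X$, $P_+(\Om,A)$ is the infimum of
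$P_+(\Om,U)$ over open sets $U\supset A$.
\end{definition}

\begin{definition}
For $p>1$, the \emph{$p$-harmonic solution} $u_p$ in $\Om$ with boundary data
$f$ is the minimizer of $\int_\Om g_{w,p}^p\,d\mu$ among all $w\in N^{1,p}(X)$
with $w=f$ on $X\setminus\Om$. The minimum is denoted by $m_p$.
\end{definition}

We quote four published results. The last two serve only to check that the
hypotheses of~\cite{KLLS} imply ours.

\begin{itemize}
\item[(F1)] The solution $u_p$ exists, and $|u_p|\le\sup|f|$ a.e. Every function
in $N^{1,p}(X)$ that vanishes outside $\Om$ is a limit in $N^{1,p}(X)$ of
functions in $\Lip_c(\Om)$. See~\cite{S} or~\cite[Chapters~5, 7 and~8]{BB}.
\item[(F2)] If $w\in\BV(X)$, there are $v_k\in\Lip_\loc(\Om)$ with $v_k\to w$ in
$L^1_\loc(\Om)$ and $\int_\Om\Lip v_k\,d\mu\to\|Dw\|(\Om)$. That is, the total
variation may be defined with $\Lip$ in place of $g$.
See~\cite[Theorem~1.1]{AmDi}, and also~\cite{APS}.
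\item[(F3)] If $\Om$ has finite perimeter, then $\cH(\partial^*\Om)<\infty$.
See~\cite[Theorems~5.3 and~5.4]{A}.
\item[(F4)] Suppose that $(\Om,d,\mu|_\Om)$ is doubling and supports a
$(1,1)$-Poincar\'e inequality, and that for some $C\ge1$,
\begin{equation}\label{eq:interior}
\mu(B(x,r)\cap\Om)\ge\frac{\mu(B(x,r))}{C}
\end{equation}
whenever $x\in\partial\Om$ and $0<r<\diam\Om$. Then every $v\in\BV(\Om)$ has a
trace. See~\cite[Theorem~3.4]{LS}.
\end{itemize}

\section{The relaxed energy measure}

Let $\cV_f$ be the set of bounded Borel functions on $X$ that equal $f$ at every
point of $X\setminus\Om$. The union $\cV$ of the sets $\cV_f$ over
$f\in\Lip_c(X)$ is a vector space, and $\chi_\Om\in\cV_0$.

\begin{definition}
Let $v\in\cV$ and let $U\subset X$ be open. A sequence
$(w_k)\subset\Lip_\loc(U)$ is \emph{admissible} for $(v,U)$ if $w_k=v$ on
$U\setminus\Om$ and $w_k\to v$ in $L^1(U\cap\Om)$. Set
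\[
E_v(U):=\inf\Bigl\{\liminf_{k\to\infty}\int_{U\cap\Om}g_{w_k}\,d\mu:\,
(w_k)\text{ admissible for }(v,U)\Bigr\},
\]
and $E_v(A):=\inf\{E_v(U):\,U\supset A\text{ open}\}$ for any $A\subset X$.
\end{definition}

Admissible sequences restrict to open subsets, so the two formulas agree on open
sets. If $E_v(U)<\infty$, a diagonal argument gives an admissible sequence whose
integrals converge to $E_v(U)$; we call it \emph{optimal}. The rules for $g_w$
listed in Section~2 immediately give
\begin{equation}\label{eq:seminorm}
E_{\chi_\Om}=P_+(\Om,\cdot),\qquad E_{v+v'}\le E_v+E_{v'},\qquad E_{cv}=|c|E_v
\end{equation}
for $v,v'\in\cV$ and $c\in\R$. Moreover,
\begin{equation}\label{eq:inside}
E_v(X\setminus\overline\Om)=0,\qquad
E_v(U)=\|Dv\|(U)\quad\text{for open }U\subset\Om.
\end{equation}
For the last identity, note that $\mu(\Om)<\infty$, so truncation at
$\pm\sup|v|$ turns convergence to $v$ in $L^1_\loc(U)$ into convergence in
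$L^1(U)$.

\begin{lemma}\label{lem:measure}
For every $v\in\cV$, the set function $E_v$ is a Borel measure on $X$.
\end{lemma}

\begin{proof}
For disjoint open sets, restriction gives
$E_v(U_1\cup U_2)\ge E_v(U_1)+E_v(U_2)$. It therefore suffices to prove that
\begin{equation}\label{eq:subadd}
E_v(U)\le\sum_{i=1}^\infty E_v(U_i)\quad\text{if }
U=\bigcup_{i=1}^\infty U_i\text{ with each }U_i\text{ open}.
\end{equation}
Indeed, $E_v$ is then an outer measure that is additive on sets at positive
distance, and Carath\'eodory's criterion applies.

Assume that the sum is finite, and let $(w_{i,k})_k$ be optimal for $(v,U_i)$.
Take a locally finite partition of unity $(\phi_j)_{j\ge1}$ on $U$ with
$0\le\phi_j\in\Lip_c(U_{i(j)})$, and put
\[
a_j:=\liminf_{k\to\infty}\int_\Om\phi_j\,g_{w_{i(j),k}}\,d\mu.
\]
Here and below, terms containing $\phi_j$ are zero outside $\supp\phi_j$. By
Fatou's lemma, $\sum_{j:\,i(j)=i}a_j\le E_v(U_i)$ for each $i$. Given $\eps>0$,
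choose for each $j$ a term $w_j$ of the sequence $(w_{i(j),k})_k$ such that
\[
\int_\Om\phi_j\,g_{w_j}\,d\mu\le a_j+2^{-j}\eps,\qquad
\int_\Om(\phi_j+\Lip\phi_j)|w_j-v|\,d\mu\le2^{-j}\eps.
\]
Then $w:=\sum_j\phi_jw_j\in\Lip_\loc(U)$ equals $v$ on $U\setminus\Om$, and
$\|w-v\|_{L^1(U\cap\Om)}\le\eps$. Differentiating along curves $\gamma$ in $U$
and using $\sum_j(\phi_j\circ\gamma)'=0$, we get
\[
g_w\le\sum_j\phi_j\,g_{w_j}+\sum_j|w_j-v|\Lip\phi_j\quad\text{a.e.\ in }U.
\]
Thus $\int_{U\cap\Om}g_w\,d\mu\le\sum_iE_v(U_i)+2\eps$. Letting $\eps\to0$
proves~\eqref{eq:subadd}.
\end{proof}

\section{Comparison of $E_v$ with $\cH$ and $P_+$}

By~\eqref{eq:inside}, only the part of $E_v$ on $\partial\Om$ remains to be
found. We begin with a rough upper bound.

\begin{lemma}\label{lem:cover}
Suppose that $\cH(\partial\Om)<\infty$, and let $v\in\cV_f$ with
$\|Dv\|(\Om)<\infty$. Then $E_v(X)<\infty$. If $t>0$ and $A\subset\partial\Om$
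is a Borel set such that
\[
\limsup_{r\to0}\fint_{B(x,r)}|v-f|\,d\mu<t\quad\text{for every }x\in A,
\]
then $E_v(A)\le C_d^2\,t\,\cH(A)$. In particular, taking $t>\sup|v-f|$, we have
$E_v\ll\cH$ on $\partial\Om$.
\end{lemma}

\begin{proof}
Put $h:=|v-f|$ and $M:=\sup h$. Let $K\subset\partial\Om$ be a compact set,
possibly empty, such that for some $r_0>0$,
\begin{equation}\label{eq:uniform}
\fint_{B(x,r)}h\,d\mu\le t\quad\text{for all }0<r<r_0
\end{equation}
at every $x\in K$. Let $U\supset K$ be open, and put
$K':=(\partial\Om\cap\overline U)\setminus K$. We claim that
\begin{equation}\label{eq:claim}
E_v(U)\le\|Dv\|(U\cap\Om)+C_d^2\,t\,\cH(K)+C_dM\,\cH(K').
\end{equation}

Fix $0<\delta<r_0/3$. Cover $K$ and $K'$ by two families of balls
$B_i=B(x_i,r_i)$ with $r_i\le\delta$, for which the sums $\sum\mu(B_i)/r_i$ are
at most $\cH(K)+\delta$ and $\cH(K')+\delta$, respectively. We may assume that
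each ball $B_i$ of the first family contains a point $y\in K$. Then
$2B_i\subset B(y,3r_i)\subset4B_i$, and so
$\int_{2B_i}h\,d\mu\le C_d^2\,t\,\mu(B_i)$. For the second family we use
$\int_{2B_i}h\,d\mu\le C_dM\mu(B_i)$.

Keep finitely many of these balls that cover the compact set
$\partial\Om\cap\overline U$, and let
\[
\eta:=\min\Bigl\{1,\ \sum_i\bigl(2-d(\cdot,x_i)/r_i\bigr)_+\Bigr\}.
\]
This Lipschitz function equals $1$ near $\partial\Om\cap\overline U$, and
$g_\eta\le\sum_ir_i^{-1}\chi_{2B_i}$ a.e. Consequently
\begin{align*}
\int_Xh\,g_\eta\,d\mu
&\le C_d^2\,t\,(\cH(K)+\delta)+C_dM(\cH(K')+\delta),\\
\int_X\eta\,d\mu
&\le\sum_i\mu(2B_i)\le C_d\,\delta\,(\cH(\partial\Om)+2\delta).
\end{align*}
Let $(v_k)$ be optimal for $(v,U\cap\Om)$. Define $w_k:=\eta f+(1-\eta)v_k$ on
$U\cap\Om$ and $w_k:=f$ on $U\setminus\Om$. Since $w_k=f$ near each point of
$U\setminus\Om$, we have $w_k\in\Lip_\loc(U)$. By~\eqref{eq:Leibniz}
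and~\eqref{eq:inside},
\[
\limsup_{k\to\infty}\int_{U\cap\Om}g_{w_k}\,d\mu
\le\|Dv\|(U\cap\Om)+L\int_X\eta\,d\mu+\int_Xh\,g_\eta\,d\mu,
\]
while $\limsup_k\|w_k-v\|_{L^1(U\cap\Om)}\le M\int_X\eta\,d\mu$. Letting
$\delta\to0$ and taking a diagonal sequence proves~\eqref{eq:claim}.

The choice $K=\emptyset$, $U=X$ shows that $E_v(X)<\infty$. For nonempty $K$,
take $U=\{\dist(\cdot,K)<1/n\}$. As $n\to\infty$, the sets $U\cap\Om$ and $K'$
decrease to the empty set, and~\eqref{eq:claim} gives
$E_v(K)\le C_d^2\,t\,\cH(K)$.

Finally, $A$ is the increasing union of the sets $A_j$ of points $x\in A$ at
which~\eqref{eq:uniform} holds with $r_0=1/j$. These are Borel sets, because the
averages are Borel in $x$ and left continuous in $r$. The finite Borel measure
$E_v$ is inner regular, so the estimate for compact sets gives
$E_v(A_j)\le C_d^2\,t\,\cH(A)$. Let $j\to\infty$.
\end{proof}

Apply Lemmas~\ref{lem:measure} and~\ref{lem:cover} to $\chi_\Om\in\cV_0$. If
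$\cH(\partial\Om)<\infty$, they show that $P_+(\Om,\cdot)$ is a finite Borel
measure with $P_+(\Om,\cdot)\ll\cH$ on $\partial\Om$. So~\eqref{eq:J} defines
$J(v)\in[0,\infty]$ for every $v\in\BV(\Om)$ that has a trace.

\begin{proposition}\label{prop:formula}
Suppose that $\cH(\partial\Om)<\infty$. If $v\in\cV_f$ has a trace and
$\|Dv\|(\Om)<\infty$, then $E_v(X)=J(v)$.
\end{proposition}

\begin{proof}
Let $G\subset\partial\Om$ be a Borel set of full $\cH$-measure on which $T_+v$
exists. Both $E_v$ and $P_+(\Om,\cdot)$ vanish on $\partial\Om\setminus G$. The
function $\tau:=T_+v-f$ is bounded and Borel on $G$, being a pointwise limit of
averages of $v-f$. Fix $\eps>0$, and partition $G$ into the sets
\[
A_c:=\{x\in G:\,c\le\tau(x)<c+\eps\},\qquad c\in\eps\Z.
\]
The function $v-c\chi_\Om$ belongs to $\cV_f$ and has finite variation in $\Om$.
For $x\in A_c$,
\begin{align*}
\limsup_{r\to0}\fint_{B(x,r)}|v-c\chi_\Om-f|\,d\mu
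&\le\lim_{r\to0}\fint_{B(x,r)\cap\Om}|v-c-f|\,d\mu\\
&=|\tau(x)-c|<\eps.
\end{align*}
Hence~\eqref{eq:seminorm} and Lemma~\ref{lem:cover} give
\[
\bigl|E_v(A_c)-|c|\,P_+(\Om,A_c)\bigr|\le E_{v-c\chi_\Om}(A_c)
\le C_d^2\,\eps\,\cH(A_c).
\]
Summing over $c$, we obtain
\[
\Bigl|E_v(\partial\Om)-\int_{\partial\Om}|\tau|\,dP_+(\Om,\cdot)\Bigr|
\le\eps\bigl(C_d^2\,\cH(\partial\Om)+P_+(\Om,X)\bigr).
\]
Let $\eps\to0$ and use~\eqref{eq:inside}.
\end{proof}

\section{Dirichlet problem (T)}

Suppose that $p_k\to1^+$ and $u_{p_k}\to u$ in $L^1(\Om)$. By~(F1) we can choose
a Borel representative with $|u|\le\sup|f|$. We extend it by $f$, so that
$u\in\cV_f$. The next result requires no regularity of $\partial\Om$.

\begin{proposition}\label{prop:limit}
For such a limit $u$ we have
\[
E_u(X)=\lim_{k\to\infty}m_{p_k}=\min_{v\in\cV_f}E_v(X)<\infty.
\]
In particular, $u\in\BV(\Om)$.
\end{proposition}

\begin{proof}
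By~(F1) there are $w_k\in f+\Lip_c(\Om)$ with $w_k\to u$ in $L^1(\Om)$ and
$\int_\Om g_{w_k,p_k}^{p_k}\,d\mu\le m_{p_k}+1/k$. Since
$g_{w_k}\le g_{w_k,p_k}$, and $s\le s^p+p-1$ for $s\ge0$, we get
\[
E_u(X)\le\liminf_{k\to\infty}m_{p_k}.
\]
It remains to show that $m:=\limsup_{p\to1^+}m_p$ is finite and that
$m\le E_v(X)$ for every $v\in\cV_f$.

Let $w\in\Lip_\loc(X)$ equal $f$ outside $\Om$. Then $w\in\Lip_c(X)$, so
$m_p\le\int_\Om(\Lip w)^p\,d\mu$, and therefore
\begin{equation}\label{eq:test}
m\le\int_\Om\Lip w\,d\mu<\infty.
\end{equation}
To replace $\Lip w$ by $g_w$, take $v_k\to w$ as in~(F2), and for $\delta>0$ put
\[
\eta:=\min\bigl\{1,(2-\dist(\cdot,X\setminus\Om)/\delta)_+\bigr\}.
\]
Then $1-\eta\in\Lip_c(\Om)$. Within $\Om$, both $\eta$ and $\Lip\eta$ vanish
outside the strip $S_\delta:=\{x\in\Om:\,\dist(x,X\setminus\Om)\le2\delta\}$.
Apply~\eqref{eq:test} to $\eta f+(1-\eta)v_k$, use~\eqref{eq:Leibniz} for
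$\Lip$, and let $k\to\infty$. This gives
\[
m\le\|Dw\|(\Om)+\int_{S_\delta}\Bigl(L+\frac{|w-f|}{\delta}\Bigr)d\mu.
\]
The integrand is bounded independently of $\delta$, because $w-f$ is Lipschitz
and vanishes outside $\Om$. Since $\mu(S_\delta)\to0$ as $\delta\to0$, we
conclude that $m\le\|Dw\|(\Om)\le\int_\Om g_w\,d\mu$. Applying this to the terms
of any sequence admissible for $(v,X)$ yields $m\le E_v(X)$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $\cH(\partial\Om)<\infty$ and that every function in $\BV(\Om)$ has
a trace. If $p_k\to1^+$ and $u_{p_k}\to u$ in $L^1(\Om)$, then $u$ minimizes $J$
over $\BV(\Om)$, and $m_{p_k}\to J(u)$.
\end{theorem}

\begin{proof}
Let $v\in\BV(\Om)$. Truncate a Borel representative at $\pm\sup|f|$ and extend
it by $f$, obtaining $\tilde v\in\cV_f$. Then
$\|D\tilde v\|(\Om)\le\|Dv\|(\Om)$. Also $T_+\tilde v$ is the truncation of
$T_+v$, so $|T_+\tilde v-f|\le|T_+v-f|$. By Propositions~\ref{prop:formula}
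and~\ref{prop:limit},
\[
J(u)=E_u(X)=\lim_{k\to\infty}m_{p_k}\le E_{\tilde v}(X)=J(\tilde v)\le J(v).
\qedhere
\]
\end{proof}

The following is \cite[Theorem~7.7]{KLLS}, except that the statement there has
one more hypothesis, an upper bound of the form $C\mu(B(x,r))/r$ for the
$\cH$-measure in balls centered on $\partial\Om$. We do not need it.

\begin{theorem}\label{thm:KLLS}
Let $\Om$ be a nonempty bounded open set of finite perimeter with
$\capa_1(X\setminus\Om)>0$. Assume that $\Om$ supports a $(1,1)$-Poincar\'e
inequality, that the density condition~\eqref{eq:interior} holds, and that
\begin{equation}\label{eq:exterior}
\limsup_{r\to0}\frac{\mu(B(x,r)\setminus\Om)}{\mu(B(x,r))}>0
\quad\text{for $\cH$-a.e.\ }x\in\partial\Om.
\end{equation}
Let $f$ be a Lipschitz function on $X$ with bounded support. If $p_k\to1^+$ and
the $p_k$-harmonic solutions with boundary data $f$ converge to $u$ in
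$L^1(\Om)$, then $u$ solves problem~\textup{(T)}, that is, $u$ minimizes $J$
over $\BV(\Om)$.
\end{theorem}

\begin{proof}
We check the two hypotheses of Theorem~\ref{thm:general}.
By~\eqref{eq:interior} and~\eqref{eq:exterior}, $\cH$-almost every point of
$\partial\Om$ lies in $\partial^*\Om$. Thus $\cH(\partial\Om)<\infty$ by~(F3).

Traces exist by~(F4), provided that $\mu$ is doubling on $\Om$. Let $x\in\Om$.
If $r>\diam\Om$, then $B(x,r)\supset\Om$ and there is nothing to prove, so let
$0<r\le\diam\Om$. Let $Q$ be the quasiconvexity constant of $X$. Either
$B(x,r/(2Q))\subset\Om$, or a curve of length less than $r/2$ joins $x$ to
$X\setminus\Om$. In the second case the curve contains a point
$y\in\partial\Om$, and~\eqref{eq:interior} applies to $B(y,r/2)\subset B(x,r)$.
In both cases the doubling property of $\mu$ on $X$ gives
$\mu(B(x,2r))\le C'\mu(B(x,r)\cap\Om)$, with $C'$ independent of $x$ and $r$.
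\end{proof}

\begin{remark}
Convergent sequences $(u_{p_k})$ always exist. Indeed, $|u_p|\le\sup|f|$ and
$m_p\le L^p\mu(\Om)$, so $(u_p)_{1<p<2}$ is bounded in $\BV(X)$, and bounded
subsets of $\BV(X)$ are precompact in $L^1_\loc(X)$ by~\cite[Theorem~3.7]{Mir}.
Thus problem~(T) has a solution under the hypotheses of
Theorem~\ref{thm:general}.
\end{remark}

\section{Functions of least gradient and problem (B)}

We close by deducing from Proposition~\ref{prop:limit} the two convergence
results of~\cite{KLLS} that hold without assumptions on $\partial\Om$. The first
is \cite[Theorem~3.3]{KLLS}.

\begin{corollary}
If $p_k\to1^+$ and $u_{p_k}\to u$ in $L^1(\Om)$, then $u$ is of least gradient:
$\|Du\|(\Om)\le\|D(u+\psi)\|(\Om)$ for every $\psi\in\BV(X)$ with compact
support in $\Om$.
\end{corollary}

\begin{proof}
Let $v\in\cV_f$ be the truncation of $u+\psi$ at $\pm\sup|f|$. As $v=u$ in a
neighborhood of $X\setminus\Om$, we have
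$E_v(X\setminus\Om)=E_u(X\setminus\Om)<\infty$. Subtracting this from
$E_u(X)\le E_v(X)$ gives $\|Du\|(\Om)\le\|Dv\|(\Om)\le\|D(u+\psi)\|(\Om)$.
\end{proof}

The second is the solution of problem~(B) in \cite[Section~8]{KLLS}.

\begin{corollary}
Let $\Om_1\supset\Om_2\supset\cdots$ be bounded open sets with
$\capa_1(X\setminus\Om_k)>0$ and $\bigcap_k\Om_k=\overline\Om$. Let $u^k$ be an
$L^1(X)$-limit, along a sequence $p\to1^+$, of $p$-harmonic solutions in $\Om_k$
with boundary data $f$. If $u^k\to u$ in $L^1(X)$, then $u$ minimizes
$\|Dv\|(\overline\Om)$ among all $v\in\BV(X)$ with $v=f$ on
$X\setminus\overline\Om$.
\end{corollary}

\begin{proof}
Clearly $u=f$ a.e.\ outside $\overline\Om$. By truncation it suffices to
consider bounded Borel competitors $v$. Let $E^k$ denote the relaxed energy for
$\Om_k$. The constant sequence $f$ shows that $E^k_v(U)\le L\mu(U\cap\Om_k)$ for
open $U\subset X\setminus\overline\Om$, and so $E^k_v(X\setminus\Om_k)=0$. By
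Proposition~\ref{prop:limit},
\[
E^k_{u^k}(X)\le E^k_v(X)=\|Dv\|(\Om_k).
\]
Every term $w$ of an optimal sequence for $(u^k,X)$ satisfies $g_w=g_f$ a.e.\
outside $\Om_k$. Hence for every open $U\subset X$,
\[
\|Du\|(U)\le\liminf_{k\to\infty}\|Du^k\|(U)
\le\|Dv\|(\overline\Om)+\int_{U\setminus\overline\Om}g_f\,d\mu.
\]
Taking $U=X$ shows that $u\in\BV(X)$. Taking $U=\Om_j$ and letting $j\to\infty$
gives $\|Du\|(\overline\Om)\le\|Dv\|(\overline\Om)$.
\end{proof}

\end{document}
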